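\documentclass{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\BN}{\mathbb N}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BR}{\mathbb R}
\newcommand{\CH}{\mathcal H}
\newcommand{\CR}{\mathcal R}
\newcommand{\Bn}{\mathcal B_n}
\newcommand{\Uq}{U_q\mathfrak{sl}(2)}
\newcommand{\UL}{U^{\frac L2}_q\mathfrak{sl}(2)}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Hlf}{H^{\mathrm{lf}}}
\newcommand{\mt}{\mathtt t}
\newcommand{\bk}{\mathbf k}
\newcommand{\bs}{\mathbf s}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

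\title[A short proof of the homological model for Verma modules]{A short proof of the homological model for $\Uq$ Verma modules and their braid representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Martel proved that the twisted Borel--Moore homology of the configuration spaces of a punctured disk, relative to one boundary point, is a tensor product of integral Verma modules on which braids act by the $R$-matrix. We give a short proof of this theorem, with the same coefficients, operators and basis. It rests on one observation: a homology class is determined by its boundary and by its restriction to the complement of a single arc. Only the boundary operator then has to be computed. The divided powers and the $R$-matrix are recognized without expanding any cycle in a basis.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

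The braid group has an algebraic description and a topological one.

\begin{defn}
The group $\Bn$ has generators $\sigma_1,\dots,\sigma_{n-1}$ and relations $\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1}$ and $\sigma_i\sigma_j=\sigma_j\sigma_i$ for $|i-j|\geq2$. Equivalently, it consists of the isotopy classes of homeomorphisms of a disk with $n$ punctures that fix the boundary pointwise, and $\sigma_i$ is the counterclockwise half twist of two consecutive punctures.
\end{defn}

The first description lets braids act on tensor products through an $R$-matrix. The second lets them act on the homology of spaces built from the disk. For Verma modules of $\Uq$, a theorem of J.~Martel \cite{Mar} says that the two actions coincide. The purpose of this paper is to simplify its proof.

\subsection{Homological representations}

R.~Lawrence \cite{Law} made $\Bn$ act on the twisted homology of the space of $r$ points in the punctured disk. For $r=2$, S.~Bigelow \cite{Big1} and D.~Krammer \cite{Kra} proved this action faithful. Martel enlarges Lawrence's modules by working relative to the configurations that contain a fixed boundary point $w_0$. We write $\CH_r$ for the resulting Borel--Moore homology in degree $r$, and $\CH=\bigoplus_r\CH_r$. Following ideas of G.~Felder and C.~Wieczerkowski \cite{FW}, he defines an operator $E$ by taking the boundary at $w_0$, operators $F^{(m)}$ by adding $m$ points that run around the disk, and a diagonal operator $K$.

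\subsection{Quantum representations}

C.~Jackson and T.~Kerler \cite{JK} studied an integral form $\UL$ of $\Uq$ and its Verma modules $V^s$. They identified the highest weight vectors of level $2$ in a tensor power with the Lawrence--Krammer--Bigelow representation. T.~Kohno \cite{Koh} treated all levels for generic complex parameters. Quantum group actions on the homology of local systems also appear in \cite{SV}. Martel's theorem covers the whole tensor product and needs no genericity.

\subsection{Results of the paper}

Let $\CR$ be a commutative ring with units $q,s_1,\dots,s_n$. The main cases are $\BZ[q^{\pm1},s_1^{\pm1},\dots,s_n^{\pm1}]$, and $\BZ[q^{\pm1},s^{\pm1}]$ with all $s_j=s$. The monodromy of an exchange of two points is set to $t=-q^{-2}$. The next two statements comprise Theorems 1, 2 and 3 of \cite{Mar}.

\begin{theorem}[Proposition \ref{basis} and Theorem \ref{module}]
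The $\CR$-module $\CH$ is free on the multi-arcs $A(k_1,\dots,k_n)$. The operators $K^{\pm1},E,F^{(m)}$ make it a $\UL$-module, and
\[
\Psi:V^{s_1}\otimes\dots\otimes V^{s_n}\to\CH,\qquad v_{k_1}\otimes\dots\otimes v_{k_n}\mapsto A(k_1,\dots,k_n)
\]
is an isomorphism of graded $\UL$-modules.
\end{theorem}

\begin{theorem}[Theorem \ref{braid}]
The map $\Psi$ carries the $R$-matrix action of braids to their homological action. It is therefore an isomorphism of representations of the pure braid group, and of $\Bn$ when all the $s_j$ are equal.
\end{theorem}

The proof in \cite{Mar} is a direct calculation. It develops rules for cutting arcs, fusing parallel arcs and changing handles. It uses them to pass from a first basis to the multi-arcs, to expand $F^{(1)}$ of a multi-arc by a recursion on the punctures, and to expand the image of a multi-arc under a half twist. The approach was extended to surfaces of higher genus by M.~De~Renzi and Martel \cite{DM}, and to all semisimple Lie algebras by Bigelow and Martel \cite{BM}. The latter paper also works with diagram relations, together with an intersection pairing and a monoidality theorem for connected sums of disks.

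We use none of these tools. The multi-arcs are supported on arcs $\gamma_1,\dots,\gamma_n$ from $w_0$ to the punctures, and our argument is the following comparison rule (Proposition \ref{comparison}):
\begin{center}
\emph{a class killed by $E$ is zero as soon as it vanishes on the configurations that avoid one arc $\gamma_j$.}
\end{center}
Slitting the disk along $\gamma_1$ removes a puncture, so the rule identifies all the $F^{(m)}$ by induction on $n$. A half twist sends all but one of the arcs $\gamma_j$ to arcs of the same family and fixes the boundary circle, and by the rule this forces it to be the $R$-matrix. The only monodromy calculation left is Lemma \ref{boundary}. No result of \cite{Mar} is assumed. We quote only the formal properties of Borel--Moore homology and the standard algebra of Section \ref{algebra}.

Several ingredients are not new. The statements, operators and basis are Martel's, and Lemma \ref{boundary} combines two boundary calculations that he also makes. Freeness results such as Proposition \ref{basis} are due to Bigelow \cite{Big2}, Martel, and C.~Anghel and M.~Palmer \cite{AP}. Our proof of it is a stratification argument in the tradition of \cite{FN}; see \cite{ETW,God} for finer stratifications of this type. The triangularity of $E$ is a variant of \cite[Lemma 8]{JK}. Characterizing an $R$-matrix by intertwining and triangularity is a familiar idea in algebra \cite[Chapter 4]{Lus}. What is new, to our knowledge, is to read this triangularity as restriction to a slit disk, and to use it in place of the diagram calculus.

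\subsection{Plan of the paper}

Section \ref{config} defines the homology and Section \ref{structure} shows that the multi-arcs are a basis. Section \ref{rules} proves the boundary rule and the comparison rule. Section \ref{algebra} recalls the quantum side, and Section \ref{model} proves the two theorems. Section \ref{links} deduces the integral form of Kohno's theorem and compares conventions. The properties of Borel--Moore homology that we use are listed in the Appendix.

\section{Configuration space and homology}\label{config}

Let $D\subset\mathbb C$ be the closed unit disk and let $-1=w_0<w_1<\dots<w_n<1$. We allow $n=0$. Write $\Conf_r(S)$ for the space of $r$-element subsets of a space $S$, and set
\[
D_n=D\setminus\{w_1,\dots,w_n\},\qquad\Sigma=D_n\setminus\{w_0\},\qquad X_r=\Conf_r(D_n),\qquad X_r^-=\{Z\in X_r: w_0\in Z\}.
\]
The base point $\xi^r\in X_r$ lies on the open lower half of $\partial D$. In Sections \ref{config} to \ref{rules}, $t,s_1,\dots,s_n$ are arbitrary units of a commutative ring $\CR$. We call $s_j$ the color of $w_j$, and we put
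\[
\mt=-t,\qquad\kappa=s_1\cdots s_n.
\]

The group $\pi_1(X_r)$ is generated by two types of loops. In the first, two points are exchanged inside a disk containing no other point and no puncture. In the second, one point encircles one puncture.

\begin{defn}\label{localsystem}
Let $L_r$ be the local system of free $\CR$-modules of rank one on $X_r$ whose monodromy is $t$ along a clockwise exchange and $s_j^2$ along a clockwise loop around $w_j$. Fix a generator $e$ of its fiber at $\xi^r$. Set
\[
\CH_r=\Hlf_r(X_r,X_r^-;L_r)=\Hlf_r(\Conf_r(\Sigma);L_r),\qquad\CH=\bigoplus_{r\in\BN}\CH_r .
\]
\end{defn}

The two expressions for $\CH_r$ agree by property (A2) of the Appendix. Explicitly, a loop has monodromy $t^{-d}\prod_js_j^{-2d_j}$, where $d$ and $d_j$ are the winding numbers of $\prod_{a<b}(z_a-z_b)^2$ and $\prod_a(z_a-w_j)$. In particular, adding stationary points of $\partial D$ to a loop does not change its monodromy.

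Let $O_r\subset X_r$ consist of the configurations whose points have distinct real parts, with no point vertically above a puncture. Pushing the points straight down to $\partial D$ shows that $O_r$ is contractible. So $e$ extends to a flat section on $O_r$, which we still call $e$.

\begin{rmk}[Crossings]\label{crossings}
Move one point of a configuration from right to left. Parallel transport multiplies $e$ by
\[
t\ \text{ when it passes below another point},\qquad t^{-1}\ \text{ when it passes above another point},
\]
and by $s_j^{-2}$ when it passes above $w_j$. Indeed, closing up such a crossing inside $O_r$ gives one of the generating loops or its inverse.
\end{rmk}

\begin{rmk}[Lifts]\label{lifts}
A homeomorphism of surfaces that fixes $\xi^r$ and respects the monodromy has a unique lift to the local systems that takes $e$ to $e$ at $\xi^r$. We always use this lift. It takes $e$ to $e$ along any path in $O_r$ that starts at $\xi^r$, stays in the closed lower half plane, and is fixed by the homeomorphism.
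\end{rmk}

\section{Structure of the homology}\label{structure}

\subsection{Multi-arcs}

For $1\leq j\leq n$, let $\gamma_j$ be the open lower half of the circle with diameter $[w_0,w_j]$. Let $\ell=\partial D\setminus\{w_0\}$. These are disjoint closed subsets of $\Sigma$, each an open arc, and we orient them counterclockwise from $w_0$. See Figure \ref{arcs}.

\begin{figure}[ht]
\begin{tikzpicture}[scale=2.4]
\draw[thick] (0,0) circle (1);
\draw[thick,->] (0.01,1)--(-0.01,1);
\draw[dashed] (-1,0) arc (180:360:0.3);
\draw[dashed] (-1,0) arc (180:360:0.55);
\draw[dashed] (-1,0) arc (180:360:0.8);
\foreach \x in {-1,-0.4,0.1,0.6} \fill[gray] (\x,0) circle (0.03);
\node[left] at (-1,0) {$w_0$};
\node[above] at (-0.4,0.02) {$w_1$};
\node[above] at (0.1,0.02) {$w_2$};
\node[above] at (0.6,0.02) {$w_3$};
\node at (-0.31,-0.15) {$\gamma_1$};
\node at (0.18,-0.2) {$\gamma_2$};
\node at (0.68,-0.22) {$\gamma_3$};
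\node at (0.8,0.78) {$\ell$};
\draw[red] (-0.8,-0.283)--(-0.8,-0.6);
\draw[red] (-0.55,-0.26)--(-0.55,-0.835);
\draw[red] (-0.15,-0.461)--(-0.15,-0.989);
\draw[red] (0.3,-0.624)--(0.3,-0.954);
\foreach \x/\y in {-0.8/-0.283,-0.55/-0.26,-0.15/-0.461,0.3/-0.624,0.75/-0.661} \fill (\x,\y) circle (0.022);
\end{tikzpicture}
\caption{An ordered configuration in the cell of $A'(2,1,1;1)$. The red segments are the handles of \cite{Mar}.}\label{arcs}
\end{figure}

For $\bk=(k_1,\dots,k_n)\in\BN^n$ and $m\in\BN$, put $|\bk|=\sum_jk_j$ and consider the cell
\[
\Conf_{k_1}(\gamma_1)\times\dots\times\Conf_{k_n}(\gamma_n)\times\Conf_m(\ell)\ \subset\ \Conf_{|\bk|+m}(\Sigma).
\]
It is a product of open simplices and a closed subset. List the points of one of its configurations arc by arc, and along each arc in the direction of the orientation. Their positions on the arcs, taken in this order, are coordinates that orient the cell.

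Call a configuration of the cell \emph{ordered} if it lies in the lower half plane and the real parts increase along the list. The real parts identify the ordered configurations with a nonempty convex set, and these configurations lie in $O_{|\bk|+m}$. So the cell carries a unique flat section equal to $e$ on them.

\begin{defn}[Multi-arcs]
Let $A'(\bk;m)\in\CH_{|\bk|+m}$ be the class of the oriented cell with this section. The multi-arcs and the normalized multi-arcs are
\[
A'(\bk)=A'(\bk;0),\qquad A(\bk)=\Big(\prod_{i<j}s_i^{k_j}\Big)A'(\bk).
\]
A symbol with a negative entry denotes $0$. We write $\delta_j$ for the $j$-th standard basis vector of $\BZ^n$.
\end{defn}

\subsection{Structural result}

\begin{lemma}\label{halfplane}
Let $S$ be a semialgebraic surface and $\Gamma\subset S$ a closed semialgebraic subset such that $S\setminus\Gamma$ is homeomorphic to $\BR\times[0,\infty)$. For any local coefficients, the inclusion induces an isomorphism
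\[
\Hlf_\bullet(\Conf_r(\Gamma))\to\Hlf_\bullet(\Conf_r(S)).
\]
\end{lemma}

\begin{proof}
Let $Y_p\subset\Conf_r(S)$ be the closed set of configurations with at most $p$ points off $\Gamma$. Then $Y_0=\Conf_r(\Gamma)$, $Y_r=\Conf_r(S)$, and
\[
Y_p\setminus Y_{p-1}\cong\Conf_{r-p}(\Gamma)\times\Conf_p(\BR\times[0,\infty)).
\]
For $p\geq1$, a configuration in $\BR\times[0,\infty)$ is in a unique way an upward translate of one that touches the boundary line. Hence $Y_p\setminus Y_{p-1}$ has a direct factor $[0,\infty)$, and its homology vanishes by (A3). By (A2), each inclusion $Y_{p-1}\subset Y_p$ induces an isomorphism.
\end{proof}

\begin{rmk}[Slitting]\label{slit}
The map $z\mapsto1/(z+1)$ turns $D\setminus\{w_0\}$ into a closed half plane, and the sets $\gamma_j\cup\{w_j\}$ into disjoint closed rays parallel to its boundary. Such a ray can be pushed to infinity inside a thin half strip. A model is the map $(x,y)\mapsto(x,\,y/\max(|x|,1-y))$, which is a homeomorphism from the complement of $\{0\}\times[1,\infty)$ in $[-1,1]\times[0,\infty)$ onto the whole half strip and is the identity on its boundary. We obtain homeomorphisms
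\[
c_j:\Sigma\setminus\gamma_j\to\Sigma\cup\{w_j\}
\]
equal to the identity outside disjoint thin neighborhoods of the rays. In particular $\Sigma\setminus\bigcup_j\gamma_j$ is homeomorphic to a closed half plane.
\end{rmk}

The configurations that avoid $\gamma_j$ form an open set, so there is a restriction map
\[
\res_j:\CH\to\bigoplus_r\Hlf_r(\Conf_r(\Sigma\setminus\gamma_j);L_r).
\]
We denote its kernel by $N_j$. Note that $N_j$ is defined by the single arc $\gamma_j$, with no reference to the others.

\begin{prop}\label{basis}
\leavevmode
\begin{itemize}
\item[(i)] The module $\CH_r$ is free with basis $\{A(\bk):|\bk|=r\}$, and $\Hlf_d(X_r,X_r^-;L_r)=0$ for $d\neq r$.
\item[(ii)] The submodule $N_j$ is spanned by the $A(\bk)$ with $k_j>0$.
\end{itemize}
\end{prop}

\begin{proof}
Apply Lemma \ref{halfplane} to $S=\Sigma$ and $\Gamma=\bigcup_i\gamma_i$. The space $\Conf_r(\Gamma)$ is the disjoint union of the $r$-dimensional cells of the $A'(\bk)$, which gives (i).

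Now apply it to $S=\Sigma\setminus\gamma_j$ and $\Gamma=\bigcup_{i\neq j}\gamma_i$, for which $S\setminus\Gamma$ is the same. It shows that the classes $\res_jA(\bk)$ with $k_j=0$ form a basis of the target of $\res_j$. If $k_j>0$, the cell of $A(\bk)$ does not meet $\Conf_r(\Sigma\setminus\gamma_j)$, so $\res_jA(\bk)=0$. This gives (ii).
\end{proof}

\section{Computation rules}\label{rules}

\subsection{The boundary rule}

The map $Z\mapsto Z\cup\{w_0\}$ is a homeomorphism $\Conf_{r-1}(\Sigma)\to X_r^-$ that respects the monodromy. It sends the connected set $O_{r-1}\setminus X_{r-1}^-$ into $O_r$, and we identify the local systems by matching $e$ with $e$ there.

\begin{defn}[Action of $E$]
The operator $E:\CH_r\to\CH_{r-1}$ is the connecting map
\[
\Hlf_r(X_r,X_r^-;L_r)\to\Hlf_{r-1}(X_r^-;L_r)=\CH_{r-1}.
\]
Its sign is fixed by the convention $\partial[0,1]=\{0\}-\{1\}$, and $E\CH_0=0$.
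\end{defn}

\begin{lemma}[Boundary rule]\label{boundary}
For $r=|\bk|$,
\[
EA'(\bk;m)=\sum_{j=1}^n\mt^{k_1+\dots+k_{j-1}}A'(\bk-\delta_j;m)+\big(\mt^r-\kappa^{-2}\mt^{-(r+m-1)}\big)A'(\bk;m-1).
\]
\end{lemma}

\begin{proof}
Attach to the cell the faces on which exactly one point is at $w_0$ and no other degeneration occurs. The result is a manifold with boundary that maps properly to $X_{r+m}$, since on all remaining faces two points collide or a point reaches a puncture. By (A4) we must add up the attached faces. Once $w_0$ is deleted, each of them is one of the cells on the right-hand side. To find its section, start from an ordered configuration and slide the relevant point to $w_0$. The other points stay ordered, so Remark \ref{crossings} gives the coefficient. There are two cases.

\emph{The first point of $\gamma_j$ or of $\ell$ goes back to $w_0$.} Let $b$ be the number of points before it in the list, so that $b=k_1+\dots+k_{j-1}$ for $\gamma_j$ and $b=r$ for $\ell$. The face has sign $(-1)^b$. The point moves to the left in the lower half plane and passes below these $b$ points, which gives $t^b$. The coefficient is $\mt^b$.

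\emph{The last point of $\ell$ goes forward to $w_0$.} Here $b=r+m-1$ and the face has sign $-(-1)^b$. The point first moves to the right without crossing anything. It then runs from right to left along the upper half of $\partial D$, above all the other points and all the punctures, which gives $t^{-b}\kappa^{-2}$. The coefficient is $-\kappa^{-2}\mt^{-b}$.
\end{proof}

\subsection{The comparison rule}

\begin{prop}[Comparison rule]\label{comparison}
For $1\leq j\leq n$, the map $E:N_j\to\CH$ is bijective. In particular, if $x\in N_j$ and $Ex=0$, then $x=0$.
\end{prop}

\begin{proof}
By Proposition \ref{basis}, the classes $A'(\bk+\delta_j)$ with $|\bk|=r$ form a basis of $N_j\cap\CH_{r+1}$, and $N_j\cap\CH_0=0$. By Lemma \ref{boundary}, $EA'(\bk+\delta_j)$ is a unit times $A'(\bk)$ plus a combination of multi-arcs whose $j$-th entry is $k_j+1$. If the indices $\bk$ are sorted by $k_j$, the matrix of $E:N_j\cap\CH_{r+1}\to\CH_r$ is thus triangular with units on the diagonal.
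\end{proof}

\section{Quantum algebra}\label{algebra}

From now on $q$ is a unit of $\CR$ and $\mt=q^{-2}$. This section recalls standard material from \cite[Section 2]{JK}, with the order of the tensor factors reversed (see Section \ref{conventions}).

\subsection{An integral version}

Let $\qbin ab\in\BZ[q^{\pm1}]$ denote the symmetric quantum binomial coefficients. The $\BZ[q^{\pm1}]$-algebra $\UL$ is generated by $K^{\pm1}$, $E$ and $F^{(m)}$ for $m\in\BN$, with $F^{(0)}=1$. The relations are
\[
KEK^{-1}=q^2E,\qquad KF^{(m)}K^{-1}=q^{-2m}F^{(m)},\qquad F^{(a)}F^{(b)}=\qbin{a+b}{a}F^{(a+b)},
\]
\begin{equation}\label{commutator}
[E,F^{(m)}]=F^{(m-1)}\big(q^{1-m}K-q^{m-1}K^{-1}\big)\qquad(m\geq1).
\end{equation}
It is a Hopf algebra with coproduct
\begin{equation}\label{coproduct}
\Delta K=K\otimes K,\qquad\Delta E=E\otimes1+K\otimes E,\qquad\Delta F^{(m)}=\sum_{a+b=m}q^{-ab}F^{(a)}\otimes K^{-a}F^{(b)}.
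\end{equation}

\subsection{Verma modules and braiding}

For a unit $s\in\CR$, the Verma module $V^s$ is the free $\CR$-module on $v_0,v_1,\dots$, with $v_{-1}=0$ and
\begin{equation}\label{verma}
Kv_k=sq^{-2k}v_k,\qquad Ev_k=v_{k-1},\qquad F^{(m)}v_k=\qbin{k+m}{k}\prod_{a=0}^{m-1}\big(sq^{-k-a}-s^{-1}q^{k+a}\big)\,v_{k+m}.
\end{equation}
For $\bs=(s_1,\dots,s_n)$, the module $V^{\bs}=V^{s_1}\otimes\dots\otimes V^{s_n}$ has the basis $v_{\bk}=v_{k_1}\otimes\dots\otimes v_{k_n}$ and is graded by $|\bk|$. For $n=0$ it is the trivial module $\CR$.

The braiding $\mathrm R:V^s\otimes V^{s'}\to V^{s'}\otimes V^s$ is the flip followed by the universal $R$-matrix $q^{H\otimes H/2}\sum_lq^{l(l-1)/2}E^l\otimes F^{(l)}$, rescaled so that it fixes $v_0\otimes v_0$:
\begin{equation}\label{Rmatrix}
\mathrm R(v_a\otimes v_b)=\sum_{l=0}^bq^{l(l-1)/2+2(a+l)(b-l)}\,s^{-(b-l)}\,s'^{-(a+l)}\ v_{b-l}\otimes F^{(l)}v_a .
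\end{equation}
The map $\mathrm R$ is $\UL$-linear. This is the intertwining property of the universal $R$-matrix \cite[Theorem XVII.4.2]{Kas}; for $s=s'$ see also \cite[Theorem 7]{JK}. Let $\tau$ be the transposition $(i,i+1)$. The quantum action of $\sigma_i$ is the map $\mathrm R_i:V^{\bs}\to V^{\tau\bs}$ given by $\mathrm R$ on the factors $i$ and $i+1$.

\section{Homological model for Verma modules}\label{model}

\subsection{Homological action of the quantum group}

We have defined $E$. The operator $K$ acts on $\CH_r$ by the scalar $\kappa\,\mt^r$. It remains to define $F^{(m)}$, which adds $m$ points on $\ell$.

Choose $w$ with $w_n<w<1$, and let $\Sigma'$ be the part of $\Sigma$ in the closed disk with diameter $[w_0,w]$. It contains the $\gamma_j$ and is disjoint from $\ell$. Lemma \ref{halfplane} applies to both $\Sigma'$ and $\Sigma$ with $\Gamma=\bigcup_j\gamma_j$, so the inclusion identifies $\Hlf_r(\Conf_r(\Sigma');L_r)$ with $\CH_r$. Taking unions gives a closed embedding
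\[
\mu:\Conf_r(\Sigma')\times\Conf_m(\ell)\to\Conf_{r+m}(\Sigma).
\]
The second factor is a simplex of configurations in $\partial D$, so $\mu^*L_{r+m}$ is isomorphic to the pullback of $L_r$. We fix the isomorphism by matching $e$ with $e$ on a connected set of pairs $(Z,Y)$: those in the lower half plane with $Z\in O_r$ and $Y$ to the right of $Z$.

\begin{defn}[Divided powers of $F$]
For $x\in\CH_r$, let $F^{(m)}x=q^{-m(m-1)/2}\kappa^m\,\mu_*\big(x\times[\Conf_m(\ell)]\big)\in\CH_{r+m}$.
\end{defn}

In particular,
\begin{equation}\label{Fcell}
F^{(m)}A'(\bk)=q^{-m(m-1)/2}\kappa^mA'(\bk;m).
\end{equation}

\begin{thm}\label{module}
The isomorphism of graded $\CR$-modules $\Psi:V^{\bs}\to\CH$, $v_{\bk}\mapsto A(\bk)$, carries the actions of $K^{\pm1}$, $E$ and $F^{(m)}$ to the homological operators of the same names. Hence these operators define a representation of $\UL$ on $\CH$, and $\Psi$ is an isomorphism of $\UL$-modules.
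\end{thm}

\begin{proof}
We identify $V^{\bs}$ with $\CH$ through $\Psi$, which is bijective by Proposition \ref{basis}. The two actions of $K$ agree. Lemma \ref{boundary} with $m=0$ reads
\[
EA(\bk)=\sum_j\Big(\prod_{i<j}s_iq^{-2k_i}\Big)A(\bk-\delta_j),
\]
so the two actions of $E$ agree, by \eqref{coproduct} and \eqref{verma}. For $m\geq1$, the same lemma and \eqref{Fcell} give, on $\CH_r$,
\[
[E,F^{(m)}]=q^{1-m}\kappa\big(\mt^r-\kappa^{-2}\mt^{-(r+m-1)}\big)F^{(m-1)}=F^{(m-1)}\big(q^{1-m}K-q^{m-1}K^{-1}\big).
\]
This is relation \eqref{commutator}. Let $G_m$ be the homological $F^{(m)}$ minus the algebraic one. Then $G_0=0$ and
\begin{equation}\label{Gcomm}
EG_m=G_mE+G_{m-1}\big(q^{1-m}K-q^{m-1}K^{-1}\big).
\end{equation}
We show that all the $G_m$ vanish, by induction on $n$. For $n=0$ this is clear, since $\CH=\CH_0$.

Let $n\geq1$. Let $\overline\CH$ be the homology of the disk with punctures $w_2,\dots,w_n$ and colors $s_2,\dots,s_n$, and consider the homeomorphism $c_1$ of Remark \ref{slit}. It preserves the types of the generating loops, so it respects the monodromy. It fixes $\gamma_2,\dots,\gamma_n$, $\ell$, and the vertical segments that go down from the $\gamma_j$, $j\geq2$, to $\partial D$. By Remark \ref{lifts} it therefore preserves each cell with $k_1=0$ together with its section. Define
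\[
p:\CH\to\overline\CH,\qquad p=s_1^{-r}\,(c_1)_*\circ\res_1\ \text{ on }\CH_r .
\]
Its kernel is $N_1$, and
\[
p\,A'(\bk;m)=\begin{cases}s_1^{-|\bk|-m}A'(k_2,\dots,k_n;m)&\text{if }k_1=0,\\0&\text{if }k_1>0.\end{cases}
\]
By \eqref{Fcell}, $p$ commutes with the homological $F^{(m)}$. In terms of tensors, $p$ sends $v_0\otimes y$ to $y$ and kills $v_k\otimes y$ for $k>0$. It kills every term with $a>0$ in the formula \eqref{coproduct} for $\Delta F^{(m)}$, so it also commutes with the algebraic $F^{(m)}$. By induction the two versions of $F^{(m)}$ agree on $\overline\CH$. Hence $pG_m=0$, that is, $G_m$ takes values in $N_1$.

Finally let $x\in\CH_r$ and $m\geq1$, and argue by induction on $r+m$. The right-hand side of \eqref{Gcomm} vanishes on $x$, so $EG_mx=0$. Since $G_mx\in N_1$, Proposition \ref{comparison} gives $G_mx=0$.
\end{proof}

\subsection{Homological braid action}

We now write $\CH^{\bs}$ to record the colors. Let $\beta$ be a homeomorphism of $D_n$ that fixes $\partial D$ pointwise, and let $\beta\bs$ be the list of colors obtained by letting each puncture carry its color along. Then $\beta$ respects the monodromy, so by Remark \ref{lifts} it induces a graded isomorphism
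\[
\beta_*:\CH^{\bs}\to\CH^{\beta\bs}.
\]
These maps are compatible with composition, and by (A1) they depend only on the isotopy class of $\beta$. This is the homological action of braids.

\begin{thm}\label{braid}
For $1\leq i<n$, we have $(\sigma_i)_*\circ\Psi=\Psi\circ\mathrm R_i$ as maps $V^{\bs}\to\CH^{\tau\bs}$. Hence $\Psi$ is an isomorphism of graded representations of the pure braid group, and of $\Bn$ when $s_1=\dots=s_n$.
\end{thm}

\begin{proof}
A change of coefficient ring preserves the multi-arcs and commutes with both actions. So we may assume that $\CR$ is the integral domain $\BZ[q^{\pm1},s_1^{\pm1},\dots,s_n^{\pm1}]$. Identify the modules by Theorem \ref{module}. We claim that the two maps $(\sigma_i)_*$ and $\mathrm R_i$ have the following properties.
\begin{itemize}
\item[(a)] They commute with $E$.
\item[(b)] They send $F^{(r)}v_{\mathbf 0}\in\CH^{\bs}$ to $F^{(r)}v_{\mathbf 0}\in\CH^{\tau\bs}$, for every $r\geq0$.
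\item[(c)] They send $N_j$ into $N_{\tau(j)}$, for every $j\neq i+1$.
\end{itemize}

For $\mathrm R_i$, properties (a) and (b) hold because it is $\UL$-linear and fixes $v_{\mathbf 0}$. For (c) we use the description of $N_j$ in Proposition \ref{basis}(ii). The case $j\neq i,i+1$ is clear. The case $j=i$ holds because in \eqref{Rmatrix} the vector $F^{(l)}v_a$ is a multiple of $v_{a+l}$, and $a>0$ implies $a+l>0$.

For $(\sigma_i)_*$, recall that $\sigma_i$ fixes $\partial D$ pointwise, and that its lift fixes $e$ on the configurations in the closed lower half of $\partial D$ (Remark \ref{lifts}). It therefore preserves the pair $(X_r,X_r^-)$ and the identification of $X_r^-$ with $\Conf_{r-1}(\Sigma)$, including the local systems. So (a) is the naturality of the connecting map. It also fixes the cell of $A'(\mathbf 0;r)$ with its section, which gives (b) by \eqref{Fcell}. Lastly, the half twist moves $w_i$ to $w_{i+1}$ through the lower half plane. We can thus represent it by a homeomorphism that sends $\gamma_i$ to $\gamma_{i+1}$ and fixes $\gamma_j$ for $j\neq i,i+1$. For $j\neq i+1$ this homeomorphism maps $\Sigma\setminus\gamma_j$ onto $\Sigma\setminus\gamma_{\tau(j)}$, so it maps $\ker\res_j$ onto $\ker\res_{\tau(j)}$. This is (c).

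Let $G=(\sigma_i)_*-\mathrm R_i$. We show that $G$ vanishes on $\CH_r^{\bs}$ by induction on $r$. The case $r=0$ is contained in (b). Let $r\geq1$. By (a) and the induction hypothesis, $EG=0$ on $\CH_r^{\bs}$. If $|\bk|=r$ and $k_j>0$ for some $j\neq i+1$, then $Gv_{\bk}\in N_{\tau(j)}$ by (c), and so $Gv_{\bk}=0$ by Proposition \ref{comparison}.

The only remaining basis vector is $v_{r\delta_{i+1}}$. By \eqref{coproduct} and \eqref{verma}, its coefficient in $F^{(r)}v_{\mathbf 0}$ is
\[
\lambda=(s_{i+2}\cdots s_n)^{-r}\prod_{a=0}^{r-1}\big(s_{i+1}q^{-a}-s_{i+1}^{-1}q^a\big)\neq0 .
\]
So (b) gives $\lambda\,Gv_{r\delta_{i+1}}=GF^{(r)}v_{\mathbf 0}=0$. As $\CH^{\tau\bs}$ is free over an integral domain, $Gv_{r\delta_{i+1}}=0$.
\end{proof}

\section{Links with previous works}\label{links}

\subsection{Kohno's theorem over Laurent polynomials}

As in \cite{Mar}, the absolute homology is recovered as the module of highest weight vectors.

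\begin{coro}
The map $\Psi$ identifies the kernel of $E$ in degree $r$ of $V^{\bs}$ with Lawrence's module $\Hlf_r(X_r;L_r)$, compatibly with the action of braids.
\end{coro}

\begin{proof}
For $r\geq1$, Proposition \ref{basis}(i) gives $\Hlf_r(X_r^-;L_r)=\Hlf_r(\Conf_{r-1}(\Sigma);L_{r-1})=0$. By the exact sequence of the pair, $\Hlf_r(X_r;L_r)$ maps isomorphically and equivariantly onto the kernel of $E$ in $\CH_r$. The case $r=0$ is trivial. Now apply Theorems \ref{module} and \ref{braid}.
\end{proof}

\subsection{Comparison with Martel's conventions}\label{conventions}

We refer to the arXiv version of \cite{Mar}. There $s_j$ is written $q^{\alpha_j}$, our $\CH_r$ is written $\CH_r^{\mathrm{rel}-}$, and multi-arcs are indexed by $(k_0,\dots,k_{n-1})$. A section over a cell is specified by handles, that is, by a path from the base point. The handles of the multi-arcs and of the added loop can be taken inside $O_r$, so they select our sections. The direction of the monodromy and the sign of $E$ are those used in the calculations of \cite[Sections 4 and 6]{Mar}.

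Martel defines $F^{(m)}$ on another basis, the code sequences, which are supported on $\bigcup_j(w_{j-1},w_j)\subset\Sigma'$. (That they form a basis is again a case of Lemma \ref{halfplane}.) He adds $m$ points on a loop parallel to $\partial D$. Pushing that loop onto $\ell$ is a proper homotopy, so his operator is ours.

The coproduct \eqref{coproduct} and the braiding \eqref{Rmatrix} are those that appear in the proofs of Theorems 2 and 3 of \cite{Mar}. They are opposite to the ones of \cite{JK}. To pass from one convention to the other, reverse the order of the tensor factors and exchange $\sigma_i$ with $\sigma_{n-i}$.

\section{Appendix: locally finite chains}

We write $\Hlf$ for the homology of locally finite singular chains with coefficients in a local system. Our spaces and pairs are semialgebraic, hence triangulable, and for them this is Borel--Moore homology. We use the following standard properties; see \cite[Chapter V]{Bre}, and \cite[Appendix A]{DM} for the setting of configuration spaces.

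\begin{itemize}
\item[(A1)] A proper map covered by a morphism of local systems induces a map on $\Hlf_\bullet$. This map is invariant under proper homotopy.
\item[(A2)] If $Y\subset X$ is closed, then $\Hlf_\bullet(X,Y)\cong\Hlf_\bullet(X\setminus Y)$, and there is a natural exact sequence
\[
\dots\to\Hlf_d(Y)\to\Hlf_d(X)\to\Hlf_d(X\setminus Y)\to\Hlf_{d-1}(Y)\to\cdots,
\]
in which the middle map is restriction to the open subset.
\item[(A3)] For any local coefficients, $\Hlf_\bullet(Y\times[0,\infty))=0$. The cross product with an oriented open $m$-cell is an isomorphism $\Hlf_d(Y)\to\Hlf_{d+m}(Y\times\BR^m)$.
\item[(A4)] Let $M$ be an oriented $d$-manifold with a proper map $(M,\partial M)\to(X,Y)$ and a flat section of the pulled back local system. These data define a class in $\Hlf_d(X,Y)$. The connecting map sends it to the class of $\partial M$ with the restricted section. When $\partial M$ is empty, its restriction to an open subset of $X$ is the class of the preimage of that subset.
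\end{itemize}

\end{document}
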